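\documentclass[10pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[On the local symplectic property]{On the local symplectic property of almost complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An almost complex structure has the \emph{local symplectic property} if near every point it is compatible with a symplectic form. This is automatic in dimension four and fails generically in higher dimensions. We prove that it nevertheless imposes no topological restriction: every almost complex structure, on any manifold, is homotopic to one with this property, and two open sets with compatible symplectic forms suffice. We also show that the local obstruction is not the only one in the higher-dimensional version of Donaldson's tamed-to-compatible question. Every symplectic manifold of dimension at least six carries a tamed almost complex structure which has the local symplectic property and is compatible with no symplectic form.
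\end{abstract}
\maketitle

\section{Introduction}

Let $(M,J)$ be an almost complex manifold of dimension $2n$. A $2$-form $\omega$ \emph{tames} $J$ if $\omega(X,JX)>0$ for all non-zero tangent vectors $X$, and it is \emph{compatible} with $J$ if it is also $J$-invariant. We say that $J$ is \emph{almost-K\"ahler} on an open set $U$ if $U$ carries a closed compatible form. If such open sets cover $M$, then $J$ has the \emph{local symplectic property}.

The study of this property goes back to Armstrong \cite{Arm}, and it is the hypothesis of the regularity theorem of Rivi\`ere and Tian for $(1,1)$ integral cycles \cite{RT}. It holds for every integrable $J$, and for every $J$ when $n=2$ (see \cite{Lej}). For $n\geq3$ it is an overdetermined condition. It fails for the standard structure of $S^6$ \cite{Br}, for all strictly nearly K\"ahler $6$-manifolds \cite{Lej}, and for a generic $J$ (see \cite{Don}, and \cite{MT,To} for explicit obstructions). These results leave open two questions, which we formulate as follows.
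\begin{enumerate}
\item[(I)] Which almost complex manifolds admit an almost complex structure with the local symplectic property?
\item[(II)] Let $M$ be closed, and let $J$ have the local symplectic property and be tamed by a symplectic form. Is $J$ almost-K\"ahler on $M$?
\end{enumerate}

Question (I) is a common weakening of the existence problems for complex and for symplectic structures: a topological obstruction in (I) would obstruct both. Open manifolds are covered by Gromov's $h$-principle \cite{Gr}. Closed manifolds with $b_1>0$ are covered by the existence theorems for locally conformally symplectic forms of Eliashberg and Murphy \cite{EMu} and of Bertelson and Meigniez \cite{BM}, since any $J$ compatible with such a form has the property. When $b_1=0$ a locally conformally symplectic form is a multiple of a symplectic one, so this approach gives nothing new. There one has folded symplectic forms \cite{CdS} and, under a cohomological assumption, symplectic forms with a conical singularity \cite{EMu}, but neither is compatible with a smooth almost complex structure on the whole manifold.

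For $n=2$, (II) is the question of Donaldson \cite[Question 2]{Don}, answered affirmatively in the recent preprint \cite{OAI}. For integrable $J$ it is the problem posed by Li and Zhang \cite{LZ} and by Streets and Tian \cite{ST}. Attention has been restricted to these two cases because they are free of local obstructions (see \cite{Don,DZ}). Thus (II) is the statement which contains both and which the local counterexamples do not refute. To our knowledge neither (I) nor (II) has been answered in general, and we answer both here.

In Section \ref{prelim} we recall Gromov's theorem and give a criterion for the local symplectic property, based on Thurston's construction of symplectic forms on fibrations \cite{Th}.

In Section \ref{existence} we show that the answer to (I) is: all of them, in every homotopy class of almost complex structures (Corollary \ref{all}). More precisely, on a closed manifold we obtain a structure $J$ and a closed $J$-invariant form in any prescribed cohomology class. This form is compatible with $J$ outside finitely many disjoint balls, and $J$ is almost-K\"ahler on each of the balls (Theorem \ref{main}). The strategy of slicing by hypersurfaces and confining the defect to small holes is borrowed from \cite{BEM,EMu}, and the oscillating perturbation that we use is of convex integration type \cite{Gr}. The new point is that the holes can be filled by a single $J$ which makes a projection to the plane holomorphic.

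In Section \ref{family} we show that the answer to (II) is negative on every symplectic manifold of dimension at least six. On a K\"ahler manifold the counterexamples can be taken arbitrarily $\mathcal C^\infty$-close to the given complex structure (Theorem \ref{tamed} and Corollary \ref{tamedcor}).

\section{Compatible almost complex structures}\label{prelim}

Manifolds have no boundary, and all forms, paths and homotopies are smooth. Two non-degenerate $2$-forms are \emph{homotopic} if they are joined by a path of non-degenerate $2$-forms.

Every almost complex structure is compatible with some non-degenerate $2$-form. Conversely, the almost complex structures compatible with a non-degenerate form $\Omega$ are the sections of a bundle with contractible fibre (see e.g.\ \cite{MS}). Hence they exist, and one which is given near a closed set extends to $M$ after shrinking its domain. For the same reason, structures compatible with homotopic forms are homotopic.

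We will use the following theorem of Gromov (see \cite{Gr} and \cite[Section 10.2]{EMi}).

\begin{theorem}\label{gromov}
Let $V$ be a connected non-compact manifold and let $c\in H^2(V,\R)$. The inclusion of the space of symplectic forms in the class $c$ into the space of non-degenerate $2$-forms is a weak homotopy equivalence. In particular:
\begin{enumerate}
\item[(i)] every non-degenerate $2$-form is homotopic to a symplectic form in $c$;
\item[(ii)] every path of non-degenerate $2$-forms whose endpoints are symplectic forms in $c$ is homotopic, with fixed endpoints, to a path of symplectic forms in $c$.
\end{enumerate}
\end{theorem}

The local obstruction comes from the following computation. Let $\varphi^1,\dots,\varphi^n$ be a local frame of $(1,0)$-forms, and let $\omega=i\sum h_{j\bar k}\,\varphi^j\wedge\bar\varphi^k$ be a real $J$-invariant form. The terms of $d\omega$ containing an undifferentiated factor $\varphi^j$ have no component of type $(0,3)$. Therefore
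\begin{equation}\label{03}
(d\omega)^{0,3}=i\sum_{j,k}h_{j\bar k}\,(d\varphi^j)^{0,2}\wedge\bar\varphi^k .
\end{equation}

\begin{ex}\label{rigid}
Near the origin of $\C^3$ let $\varphi^j=dw_j+\bar w_{j+1}\,d\bar w_{j+2}$, with indices modulo $3$. At the origin the right-hand side of \eqref{03} equals
$$
i\,(h_{1\bar1}+h_{2\bar2}+h_{3\bar3})\,d\bar w_1\wedge d\bar w_2\wedge d\bar w_3,
$$
so no compatible form is closed. The positive semidefinite Hermitian matrices of trace one form a compact set. Hence the same conclusion holds for all structures which are $\mathcal C^1$-close to this one.
\end{ex}

We can now state our criterion.

\begin{prop}\label{criterion}
Let $\Theta$ be a closed $2$-form on a $2n$-dimensional manifold $M$, and let $U_1,\dots,U_m$ be open sets with pairwise disjoint compact closures. For each $j$, let $u_j,v_j$ be functions defined near $\overline U_j$, and let $g_j\geq0$ be a function with compact support $P_j\subset U_j$. Assume that
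$$
\Omega=\Theta+\sum_j g_j\,du_j\wedge dv_j
$$
is non-degenerate, and that $du_j\wedge dv_j\wedge\Omega^{n-1}$ is a positive multiple of $\Omega^n$ on $\overline U_j$. Then there is an almost complex structure $J$, compatible with $\Omega$, such that:
\begin{enumerate}
\item[(a)] $\Theta$ is $J$-invariant on $M$ and compatible with $J$ on $M\setminus\bigcup_jP_j$;
\item[(b)] for $c\geq\max g_j$, the closed form $\Theta+c\,du_j\wedge dv_j$ is compatible with $J$ on $U_j$;
\item[(c)] at each point, $\Theta$ is positive on a complex hyperplane.
\end{enumerate}
\end{prop}

\begin{proof}
We work near $\overline U_j$ and drop the index. By assumption $F=\ker du\cap\ker dv$ has codimension two and $\Omega$ is non-degenerate on $F$. Let $E$ be its $\Omega$-orthogonal complement. Then
$$
\Omega=f\,du\wedge dv+\Omega_F,
$$
where $f$ is a function and $\Omega_F$ has kernel $E$. It follows that $\Omega^n=nf\,du\wedge dv\wedge\Omega^{n-1}$, and so $f>0$.

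Let $e_1,e_2$ be the frame of $E$ dual to $du,dv$. Set $Je_1=e_2$ and $Je_2=-e_1$, and choose on $F$ any complex structure compatible with $\Omega_F$. The resulting $J$ is compatible with $\Omega$. Moreover $du\wedge dv$ is $J$-invariant, and
\begin{equation}\label{semipos}
(du\wedge dv)(X,JX)=du(X)^2+dv(X)^2\geq0 .
\end{equation}

The sets $\overline U_j$ are disjoint, so we can do this for all $j$ at once and then extend $J$ to an $\Omega$-compatible structure on $M$. The form $\Theta=\Omega-\sum g_j\,du_j\wedge dv_j$ is $J$-invariant and equals $\Omega$ outside the sets $P_j$. This gives (a). On $U_j$ we have
$$
\Theta+c\,du_j\wedge dv_j=\Omega+(c-g_j)\,du_j\wedge dv_j ,
$$
so (b) follows from \eqref{semipos}. Finally, on $U_j$ the forms $\Theta$ and $\Omega$ agree on the complex hyperplane $F$, which together with (a) proves (c).
\end{proof}

\section{Existence in every homotopy class}\label{existence}

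In this section $M$ is a closed connected manifold of dimension $2n\geq4$. We fix a class $a\in H^2(M,\R)$ and an open set $B\subset M$ diffeomorphic to $\R^{2n}$, with origin $p$. Using polar coordinates we write
$$
V=B\setminus\{p\}=S^{2n-1}\times\R .
$$
The coordinate on $\R$ is denoted by $t$, with $t\to-\infty$ at $p$, and we put $A=S^{2n-1}\times[0,1]$. For any $2$-form $\eta$ and $1$-form $\gamma$ on $V$ we have
\begin{equation}\label{affine}
(\eta+dt\wedge\gamma)^k=\eta^k+k\,dt\wedge\gamma\wedge\eta^{k-1}.
\end{equation}

The first step makes a given non-degenerate form closed up to a multiple of $dt$.

\begin{lemma}\label{slicing}
Every non-degenerate $2$-form $\omega_0$ on $M$ is homotopic to a non-degenerate form
$$
\Omega_0=\Theta_0+dt\wedge\beta,
$$
where $\Theta_0$ is a closed form in the class $a$ and $\beta$ is a $1$-form supported in $A$.
\end{lemma}

\begin{proof}
We apply Theorem \ref{gromov}(i) twice. On $B$ it gives a path $\rho_s$, $0\leq s\leq\frac12$, of non-degenerate forms from a symplectic form $\rho_0$ to $\rho_{1/2}=\omega_0$. On $M\setminus\{p\}$ it gives a path $\rho_s$, $\frac12\leq s\leq1$, of non-degenerate forms from $\omega_0$ to a symplectic form $\rho_1$ representing the restriction of $a$. We take both paths constant near $s=\frac12$, so that on $V$ they form one smooth path.

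Since $H^2(V,\R)=0$, Theorem \ref{gromov}(ii) shows that on $V$ this path is homotopic, with fixed endpoints, to a path of symplectic forms $\sigma_s=d\lambda_s$. The primitives $\lambda_s$ can be chosen smoothly in $s$, by integrating in $t$ and using Hodge theory on $S^{2n-1}$.

Choose $f:\R\to[0,1]$ with $f(t)=0$ for $t\leq0$ and $f(t)=1$ for $t\geq1$. If $\mu_s$ is a path of forms on $V$, let $\mu_f$ denote the form whose value at $(x,t)$ is the value of $\mu_{f(t)}$ at that point. Set
$$
\Omega_0=\sigma_f,\qquad \Theta_0=d(\lambda_f).
$$
Both forms equal $\rho_0$ for $t\leq0$ and $\rho_1$ for $t\geq1$, so they extend to $M$. The first is non-degenerate, the second is closed, and
$$
\Theta_0=\Omega_0+f'(t)\,dt\wedge(\partial_s\lambda)_f .
$$
This defines $\beta$. As $2n>2$, restriction to the complement of a closed ball is injective on $H^2(M,\R)$. Hence $[\Theta_0]=a$.

The homotopy from $\sigma_s$ to $\rho_s$ has fixed endpoints, so it induces a homotopy on $M$ from $\Omega_0$ to $\rho_f$. Finally, consider the non-degenerate forms $\rho_{(1-\tau)f+\tau/2}$ for $0\leq\tau\leq1$. The parameter equals $\tau/2\leq\frac12$ where $t\leq0$, and $1-\tau/2\geq\frac12$ where $t\geq1$. These forms therefore extend to $M$, and they join $\rho_f$ to $\omega_0$.
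\end{proof}

The second step splits the term $dt\wedge\beta$ into pieces with disjoint supports.

\begin{lemma}\label{corrugation}
The form $\Omega_0$ is homotopic to a non-degenerate form $\Omega$ which satisfies the hypotheses of Proposition \ref{criterion}, with $[\Theta]=a$ and with each $U_j$ an open ball contained in $B$.
\end{lemma}

\begin{proof}
Orient $M$ by $\Omega_0^n$. On $V$ the form $dt\wedge\Theta_0^{n-1}=dt\wedge\Omega_0^{n-1}$ vanishes nowhere, because $\Omega_0$ is non-degenerate. So for each point of $A$ there is a function $z$ on $S^{2n-1}$ such that $dt\wedge dz\wedge\Theta_0^{n-1}>0$ near that point.

By compactness we obtain functions $z_1,\dots,z_r$ on $S^{2n-1}$ and sets $Q_i=D_i\times T_i\subset V$, where $D_i$ is a closed $(2n-1)$-disc and $T_i$ is a compact interval, such that the interiors of the $Q_i$ cover $A$ and
\begin{equation}\label{kappa}
\kappa_i\wedge\Theta_0^{n-1}>0\quad\text{on }Q_i,\qquad\text{where }\kappa_i=dt\wedge dz_i .
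\end{equation}
Choose functions $b_i\geq0$, with support in the interior of $Q_i$, such that $\sum b_i>0$ on $A$. For a constant $C>0$ put
$$
\Omega_1=\Theta_0+C\sum_ib_i\kappa_i .
$$
By \eqref{affine},
$$
\Omega_1^n=\Theta_0^n+nC\sum_ib_i\,\kappa_i\wedge\Theta_0^{n-1}.
$$
This is positive outside $A$, where $\Theta_0=\Omega_0$. By \eqref{kappa} it is also positive on the compact set $A$ when $C$ is large, and we fix such a $C$. Since $\Omega_1-\Omega_0$ is a multiple of $dt$, formula \eqref{affine} gives
$$
\big((1-\tau)\Omega_0+\tau\Omega_1\big)^n=(1-\tau)\Omega_0^n+\tau\Omega_1^n>0,\qquad 0\leq\tau\leq1 .
$$
Thus $\Omega_1$ is homotopic to $\Omega_0$.

Now choose pairwise disjoint proper closed arcs $I_1,\dots,I_r$ of $\R/\Z$. Let $k_i\geq0$ be a function on $\R/\Z$ with mean value $1$ and with support in the interior of $I_i$. Let $h_i$ be a periodic function with $h_i'=1-k_i$. For a positive integer $N$ define
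$$
\Theta=\Theta_0+\frac CN\,d\Big(\sum_ih_i(Nt)\,b_i\,dz_i\Big),\qquad
\Omega=\Theta+\sum_iG_i\,\kappa_i,\qquad G_i=C\,k_i(Nt)\,b_i .
$$
Then $\Theta$ is closed, $[\Theta]=a$ and $G_i\geq0$. Expanding the differential, we find
\begin{align*}
\Theta&=\Theta_0+C\sum_i\big(1-k_i(Nt)\big)\,b_i\kappa_i+\frac CN\sum_ih_i(Nt)\,db_i\wedge dz_i ,\\
\Omega&=\Omega_1+\frac CN\sum_ih_i(Nt)\,db_i\wedge dz_i .
\end{align*}
Hence $\Omega\to\Omega_1$ uniformly as $N\to\infty$. For large $N$ the segment from $\Omega_1$ to $\Omega$ consists of non-degenerate forms. Moreover $\kappa_i\wedge\Omega_1^{n-1}=\kappa_i\wedge\Theta_0^{n-1}$, so \eqref{kappa} gives $\kappa_i\wedge\Omega^{n-1}>0$ on $Q_i$ for large $N$. We fix $N$ with these properties.

The support of $G_i$ lies in the interior of the set
$$
Q_i\cap\{Nt\in I_i \bmod \Z\}.
$$
This interior is a finite union of products of the open disc $\operatorname{int}D_i$ with open intervals. These products are open balls with disjoint closures. Since the arcs $I_i$ are disjoint, the closures are also disjoint for different values of $i$.

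Let $U_1,\dots,U_m$ be all the balls obtained in this way. If $U_j$ comes from the index $i$, take $(u_j,v_j)=(t,z_i)$, and let $g_j$ be the restriction of $G_i$ to $U_j$, extended by zero. All the hypotheses of Proposition \ref{criterion} are then satisfied.
\end{proof}

\begin{theorem}\label{main}
Let $(M,J_0)$ be a closed connected almost complex manifold of dimension $2n\geq4$. Let $a\in H^2(M,\R)$ and let $B\subset M$ be an open ball. Then there exist an almost complex structure $J$ homotopic to $J_0$, a closed $J$-invariant form $\Theta$ in the class $a$, pairwise disjoint open balls $U_1,\dots,U_m\subset B$ and compact sets $P_j\subset U_j$ such that:
\begin{enumerate}
\item[(i)] $\Theta$ is a symplectic form compatible with $J$ on $M\setminus\bigcup_jP_j$;
\item[(ii)] $J$ is almost-K\"ahler on each $U_j$;
\item[(iii)] $\Theta$ has at least $n-1$ positive eigenvalues at every point.
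\end{enumerate}
In particular, $M$ is the union of two open sets on each of which $J$ is almost-K\"ahler.
\end{theorem}

\begin{proof}
Let $\omega_0$ be a non-degenerate form compatible with $J_0$. By Lemmas \ref{slicing} and \ref{corrugation}, it is homotopic to a form $\Omega$ to which Proposition \ref{criterion} applies. The proposition gives a structure $J$ satisfying (i)--(iii). Since $J$ is compatible with $\Omega$, it is homotopic to $J_0$. The two open sets are $M\setminus\bigcup_jP_j$ and the disjoint union $\bigcup_jU_j$.
\end{proof}

\begin{cor}\label{all}
Every almost complex structure, on any manifold, is homotopic to one with the local symplectic property.
\end{cor}

\begin{proof}
We may assume that the manifold is connected. In dimension two every positive area form is closed and compatible. In higher dimensions we use Theorem \ref{gromov}(i) if the manifold is non-compact, and Theorem \ref{main} if it is compact.
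\end{proof}

\begin{ex}
A closed oriented $6$-manifold is almost complex if and only if its class $w_2$ has an integral lift \cite{Wa}. By Corollary \ref{all}, this is also the exact condition for the existence of a structure with the local symplectic property. For instance, $S^6$ and $S^2\times S^4$ carry such structures in every homotopy class, although they have no symplectic or locally conformally symplectic form. They also show that the number two in Theorem \ref{main} is optimal.
\end{ex}

\begin{rem}
By Example \ref{rigid}, the structure $J$ cannot in general be taken $\mathcal C^1$-close to $J_0$. We do not know whether it can be taken $\mathcal C^0$-close. Our result does not decide whether $M$ is complex or symplectic. It shows that the local symplectic property gives no obstruction to either.
\end{rem}

\section{A family of tamed structures which are only locally almost-K\"ahler}\label{family}

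We now turn to question (II). We construct a null-homologous torus which would have positive area for any compatible symplectic form. This is an explicit instance of the obstructions by currents introduced by Sullivan \cite{Su} and by Harvey and Lawson \cite{HL}.

\begin{theorem}\label{tamed}
Let $(M,\omega_0)$ be a symplectic manifold of dimension $2n\geq6$, and let $J_0$ be a compatible almost complex structure which is integrable on some non-empty open set. Then there are a ball $B\subset M$ and a smooth family $J_s$, $|s|<s_0$, of almost complex structures through $J_0$, equal to $J_0$ outside a compact subset of $B$, such that:
\begin{enumerate}
\item[(i)] $J_s$ is tamed by $\omega_0$;
\item[(ii)] $M$ is the union of two open sets on each of which $J_s$ is almost-K\"ahler;
\item[(iii)] for $s\neq0$, the structure $J_s$ is not almost-K\"ahler on $B$, and hence not on $M$.
\end{enumerate}
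\end{theorem}

\begin{proof}
Let $B$ be a holomorphic coordinate ball for $J_0$. For small $\varepsilon>0$, the map $w\mapsto\varepsilon(e^{w_1},w_2,\dots,w_n)$ identifies
$$
W=\{w\in(\C/2\pi i\Z)\times\C^{n-1}\ :\ |\Re w_1|<2,\ |w_j|<2\text{ for }j\geq2\}
$$
with an open subset of $B$. Write $w_1=x+i\theta$ and $w_1'=w_1+w_2$. Then $(w_1',w_2,\dots,w_n)$ is a second system of holomorphic coordinates on $W$.

\smallskip
\emph{The torus.} In the submanifold $\{w_3=\dots=w_n=0\}$ consider the four closed annuli
\begin{align*}
\Sigma&=\{\Re w_1=0,\ |w_2|=1,\ \Im w_2\geq0\},&
C_-&=\{0\leq x\leq1,\ w_2=-1\},\\
\Sigma'&=\{\Re w_1'=0,\ |w_2|=1,\ \Im w_2\leq0\},&
C_+&=\{-1\leq x\leq0,\ w_2=1\}.
\end{align*}
Their union $S$ is the product of the $\theta$-circle with a closed piecewise smooth curve $\Gamma$ in the $(x,w_2)$-space. Running through the annuli in the order $\Sigma,C_-,\Sigma',C_+$, the curve $\Gamma$ passes through the points
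$$
(0,1)\longrightarrow(0,-1)\longrightarrow(1,-1)\longrightarrow(-1,1)\longrightarrow(0,1).
$$
We orient $S$ by $(\dot\Gamma,\partial_\theta)$. The coordinate $x$ increases along $\Gamma$ on both $C_-$ and $C_+$. These two annuli are therefore $J_0$-holomorphic and carry their complex orientation. Note also that $\Sigma\cap\Sigma'=\emptyset$.

\smallskip
\emph{The family.} Choose disjoint open neighbourhoods $O$ of $\Sigma$ and $O'$ of $\Sigma'$ in $W$. Let $\chi$ and $\chi'$ be real functions with compact support in $O$ and $O'$, equal to $1$ near $\Sigma$ and $\Sigma'$ respectively. For small $s$ define $J_s$ by the $(1,0)$-forms
\begin{align*}
\varphi^1&=dw_1+s\chi\,\bar w_3\,d\bar w_1,&\varphi^j&=dw_j\quad(j\geq2)&&\text{on }O,\\
\varphi^1&=dw_1'+s\chi'\,\bar w_3\,d\bar w_1',&\varphi^j&=dw_j\quad(j\geq2)&&\text{on }O',
\end{align*}
and put $J_s=J_0$ outside the supports of $\chi$ and $\chi'$. Taming is an open condition and the perturbation has compact support, so (i) holds for small $s$.

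On $O$, with $\mu=s\chi\bar w_3$, we have $\varphi^1\wedge\bar\varphi^1=(1-|\mu|^2)\,dw_1\wedge d\bar w_1$. Hence the closed form
$$
i\sum_{j=1}^ndw_j\wedge d\bar w_j=\frac{i\,\varphi^1\wedge\bar\varphi^1}{1-|\mu|^2}+i\sum_{j=2}^n\varphi^j\wedge\bar\varphi^j
$$
is compatible with $J_s$ on $O$. The same formula, with $w_1'$ in place of $w_1$, gives a closed compatible form on $O'$. So $J_s$ is almost-K\"ahler on $O\cup O'$. On the complement of the supports of $\chi$ and $\chi'$ it is compatible with $\omega_0$. This proves (ii).

\smallskip
\emph{The obstruction.} Let $s\neq0$, and suppose that $\omega$ is a closed form on $B$ compatible with $J_s$. Since $w_3=0$ on $S$, we have $J_s=J_0$ at every point of $S$. In particular
\begin{equation}\label{positive}
\int_{C_-}\omega>0,\qquad\int_{C_+}\omega>0 .
\end{equation}

On $O$ write $\omega=i\sum h_{j\bar k}\,\varphi^j\wedge\bar\varphi^k$. At a point of $\Sigma$ we have $\varphi^j=dw_j$ for all $j$, while
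$$
d\varphi^1=s\,d\bar w_3\wedge d\bar w_1,\qquad d\varphi^j=0\quad(j\geq2).
$$
By \eqref{03}, at such a point
$$
0=(d\omega)^{0,3}=is\sum_kh_{1\bar k}\,d\bar w_3\wedge d\bar w_1\wedge d\bar w_k .
$$
The term with $k=2$ shows that $h_{1\bar2}=0$ along $\Sigma$. Thus the $w_1$-direction and the $w_2$-direction are $\omega$-orthogonal along $\Sigma$. Each tangent plane of $\Sigma$ is spanned by one vector in each of these directions, so $\omega$ restricts to zero on $\Sigma$. The same argument in the coordinates $(w_1',w_2,\dots,w_n)$ shows that $\omega$ restricts to zero on $\Sigma'$.

By \eqref{positive} we conclude that $\int_S\omega>0$. But $\omega$ is exact on the ball $B$ and $S$ is a cycle, so $\int_S\omega=0$. This contradiction proves (iii).
\end{proof}

\begin{cor}\label{tamedcor}
Every symplectic manifold $(M,\omega_0)$ of dimension at least six carries an $\omega_0$-tamed almost complex structure which has the local symplectic property and is compatible with no symplectic form. If $(M,J_0,\omega_0)$ is K\"ahler, then $J_0$ is a $\mathcal C^\infty$-limit of such structures.
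\end{cor}

\begin{proof}
The standard complex structure of a Darboux chart, restricted to a smaller ball, extends to an $\omega_0$-compatible structure on $M$. We apply Theorem \ref{tamed} to this structure or, in the K\"ahler case, to $J_0$.
\end{proof}

\begin{rem}
By the Kodaira--Spencer theorem \cite{KS}, small integrable deformations of a compact K\"ahler manifold are K\"ahler. Corollary \ref{tamedcor} shows that, from dimension six on, the analogous statement fails for deformations which only keep the local symplectic property. The third complex coordinate is essential in the construction, since forms of type $(0,3)$ vanish when $n=2$.
\end{rem}

\end{document}
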